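\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[A short proof of weak--strong uniqueness]{A short proof of weak--strong uniqueness for \\ cross-diffusion systems with volume filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the weak--strong uniqueness theorem of Heitzinger and J\"ungel for possibly degenerate volume-filling cross-diffusion systems with a Boltzmann entropy. The production of the relative entropy is estimated pointwise. Where the weak solution stays away from vacuum, this production is a sum of products of two differences. Elsewhere, the two solutions are far apart, and a crude bound suffices. No analysis of the mobility matrix is needed. Apart from the entropy structure, the diffusion matrix only has to be continuous on the closed simplex and locally Lipschitz continuous in its interior. It is also shown that the entropy inequality assumed in the original theorem follows from its other hypotheses.
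\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Gas mixtures, ionic solutions, and biological tissues consist of several species that share a limited volume and drive each other's motion. They are modeled by cross-diffusion systems. An entropy structure often provides global bounded weak solutions to such systems \cite{Jue15}, but it is rarely known whether these solutions are unique.

Heitzinger and J\"ungel \cite{HeJu25} proved for a large class of volume-filling systems that a weak solution agrees with any positive strong solution having the same initial datum. We prove their theorem by an elementary argument of about one page, which also needs fewer hypotheses.

\subsection{Setting}

We study the equations
\begin{align}\label{1.eq}
  \pa_t u_i = \diver F_i(u), \quad F_i(u):=\sum_{j=1}^n A_{ij}(u)\na u_j
  \quad\mbox{in }\Omega_T:=\Omega\times(0,T),
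\end{align}
for $i=1,\ldots,n$, together with the conditions
\begin{align}\label{1.bic}
  u_i(0)=u_i^0\quad\mbox{in }\Omega, \qquad
  F_i(u)\cdot\nu=0\quad\mbox{on }\pa\Omega\times(0,T),
\end{align}
where $\nu$ denotes the outer normal. The vector $u=(u_1,\ldots,u_n)$ of volume fractions takes values in the closure of the simplex $\D=\{u\in(0,1)^n:\sum_{i=1}^n u_i<1\}$. The remaining volume $u_0=1-\sum_{i=1}^n u_i$ is occupied by the solvent. If we set $A_{0j}:=-\sum_{i=1}^n A_{ij}$, then \eqref{1.eq} and the no-flux condition hold for $i=0$ as well. The entropy density and the relative entropy are
\begin{align*}
  h(u) = \sum_{i=0}^n u_i(\log u_i-1), \qquad
  H(u|v) = \sum_{i=0}^n\int_\Omega u_i\log\frac{u_i}{v_i}\,dx.
\end{align*}
We regard $h$ as a function of $u_1,\ldots,u_n$, so that $h''(u)_{ij}=\delta_{ij}/u_i+1/u_0$.

\subsection{State of the art}

Relative entropy estimates go back to Dafermos \cite{Daf79}. They were developed for reaction--diffusion systems by Fischer \cite{Fis17} and for systems with cross diffusion in \cite{ChJu19,Hop22}. Among the volume-filling models, weak--strong uniqueness was obtained for the Maxwell--Stefan equations \cite{HJT22}, a size-exclusion model \cite{HoBu22}, and an ion-channel model \cite{JuMa24}.

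The general theorem of \cite{HeJu25} is proved there by extending the mobility matrix $A(u)h''(u)^{-1}$ to a singular matrix of order $n+1$. After a rescaling, this matrix is shown to be coercive on a subspace that depends on the weak solution. The gradients are then projected on this subspace and its complement, and five remainder terms are estimated.

More recently, Geltner, Heitzinger, and J\"ungel \cite{GHJ26} removed the positivity of the strong solution and lowered its regularity by means of the glued entropy of \cite{BRZ22}. This requires the construction of a new entropy and a separate proof of its coercivity. Moreover, the diffusion matrix has to be nondegenerate, so their results do not contain the theorem of \cite{HeJu25}; see Section \ref{sec.deg}. We know of no earlier proof of the full theorem other than the original one.

\subsection{Key ideas}

Two smooth positive solutions satisfy $(d/dt)H(u|v)=-\int_\Omega Q\,dx$ with
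\begin{align}\label{1.Q}
  Q = \sum_{i=0}^n\big(\na w_i-w_i\na\log v_i\big)\cdot
  \bigg(\frac{F_i(u)}{u_i}-\frac{F_i(v)}{v_i}\bigg),
  \qquad w_i:=u_i-v_i.
\end{align}
For Gronwall's lemma, we only need $Q\ge -C|w|^2$. Suppose that all components of $v$ are at least $q>0$. At points where all $u_i\ge q/2$, the coefficients in \eqref{1.Q} are Lipschitz continuous. Then $Q$ is the quadratic form of $h''(u)A(u)$ evaluated at $\na w$, up to an error of order $|w||\na w|+|w|^2$. At all other points, $|w|$ is bounded from below, so it is enough to show that $Q\ge -C$. Thus the coefficients at $u$ and $v$ never have to be compared near $\pa\D$. This is the reason why the weighted estimates and projections of \cite{HeJu25} can be dropped.

Both ingredients have appeared before. The distinction between values near and away from vacuum is taken from Hopf \cite{Hop22}. Her technique was adapted to the size-exclusion model by Hopf and Burger \cite{HoBu22}, who point out that it rests mostly on general structural properties. The product form \eqref{1.Q} was used for Maxwell--Stefan systems by Huo, J\"ungel, and Tzavaras \cite{HJT22}. Our observation is that the two together prove the general theorem, and that each removes the technical part of the other. The case distinction replaces the matrix analysis of \cite{HeJu25,HJT22}. The product form replaces the decomposition in terms of the mobility matrix and the Taylor expansion of the entropy variables used in \cite{GHJ26,Hop22}.

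\subsection{Main result}

Our assumptions are the following.
\begin{itemize}
\item[(A1)] Domain: $\Omega$ is a bounded Lipschitz domain in $\R^d$, $d\ge 1$, and $0<T<\infty$.
\item[(A2)] Coercivity: $A$ is continuous on $\overline\D$, and for some $c_A>0$,
\begin{align*}
  z^Th''(u)A(u)z\ge c_A|z|^2\quad\mbox{for all }u\in\D,\ z\in\R^n.
\end{align*}
\item[(A3)] Regularity: $A$ is Lipschitz continuous on every compact subset of $\D$.
\end{itemize}
Let $W$ be the space of all $f\in L^2(0,T;H^1(\Omega))$ with $\pa_t f\in L^2(0,T;H^1(\Omega)')$. It embeds continuously into $C^0([0,T];L^2(\Omega))$. We write $\langle\cdot,\cdot\rangle$ for the pairing of $H^1(\Omega)'$ with $H^1(\Omega)$.

\begin{definition}[Weak solution]
A {\em weak solution} to \eqref{1.eq}--\eqref{1.bic} is a function $u\in W^n$ with values in $\overline\D$ such that $u(0)=u^0$ and
\begin{align}\label{1.weak}
  \int_0^T\langle\pa_t u_i,\phi\rangle dt
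  = -\int_0^T\int_\Omega F_i(u)\cdot\na\phi\,dxdt
\end{align}
for every $\phi\in L^2(0,T;H^1(\Omega))$ and $i=1,\ldots,n$, and hence also for $i=0$.
\end{definition}

The {\em entropy inequality} for a weak solution states that for a.e.\ $t\in(0,T)$,
\begin{align}\label{1.ei}
  \int_\Omega h(u(t))dx + \int_0^t\int_\Omega P(u)dxd\tau
  \le \int_\Omega h(u(0))dx, \quad
  P(u):=\sum_{\substack{0\le i\le n\\ u_i>0}}\frac{\na u_i\cdot F_i(u)}{u_i}.
\end{align}

\begin{definition}[Strong solution]
A {\em positive strong solution} is a weak solution $v$ such that $\na v\in L^\infty(\Omega_T)$ and $v_0,\ldots,v_n\ge q$ in $\Omega_T$ for some constant $q>0$.
\end{definition}

In \cite[Definition 2]{HeJu25}, the lower bound is written for $v_1,\ldots,v_n$ only. We read it as including $v_0$, because the proof there uses the $L^\infty$ norm of $\na\log v_0$; see the estimate of $I_{212}$ in \cite[Sec.~3]{HeJu25}. That requirement is equivalent to ours. Indeed, it bounds the oscillation of $\log v_0(\cdot,t)$ over $\Omega$, and since $\int_\Omega v_0dx$ is conserved, $v_0$ stays away from zero. We make no claim about strong solutions whose solvent fraction vanishes.

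\begin{theorem}[Weak--strong stability]\label{thm.main}
Assume (A1)--(A3). Let $u$ be a weak solution that fulfills \eqref{1.ei}, and let $v$ be a positive strong solution. Then
\begin{align*}
  \frac12\|u(t)-v(t)\|_{L^2(\Omega)}^2\le H(u(t)|v(t))
  \le e^{Ct}H(u(0)|v(0))\quad\mbox{for }0\le t\le T,
\end{align*}
where $C$ depends only on $n$, $A$, $q$, and $\|\na v\|_{L^\infty(\Omega_T)}$. In particular, $u(0)=v(0)$ implies $u=v$.
\end{theorem}

The theorem of \cite{HeJu25} is phrased in terms of the matrix $\bar B=(\bar B_{ij})_{i,j=0}^n$, which arises from $B=A(h'')^{-1}$ by adding a zeroth row and column such that all row and column sums vanish. The relevant hypotheses, with their original labels, are:
\begin{itemize}
\item[(H3)] $A$ is continuous on $\overline\D$, and $z^Th''(u)A(u)z\ge c_A\sum_{i=1}^n u_i^{2s-2}z_i^2$ for all $u\in\D$ and $z\in\R^n$, where $c_A>0$ and $0<s\le 1$.
\item[(H5)] The functions $\bar B_{ij}(u)/u_i$, $i,j=0,\ldots,n$, are Lipschitz continuous on $\overline\D$.
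\end{itemize}
The entropy production is written there as
\begin{align*}
  \bar P(u)=\sum_{i,j=0}^n\bar B_{ij}(u)\na\log u_i\cdot\na\log u_j.
\end{align*}
Each term is understood as a multiple of $\na u_i^s\cdot\na u_j^s$, and so as zero where $u_iu_j=0$.

\begin{corollary}[Weak--strong uniqueness; {\cite[Theorem 1]{HeJu25}}]\label{cor.HJ}
Assume (A1), (H3), and (H5). A weak solution that fulfills \eqref{1.ei} with $\bar P$ in place of $P$ coincides with any positive strong solution having the same initial datum.
\end{corollary}

Three further assumptions of \cite{HeJu25} are not needed: the boundedness hypothesis (H4), the entropy equality for $v$, and the regularity $u_i^s\in L^2(0,T;H^1(\Omega))$, of which we keep only the consequence $u_i\in L^2(0,T;H^1(\Omega))$. Our proof also covers the variant (H5)' of \cite{HeJu25}, in which $\bar B_{ij}(u)/u_i$ is Lipschitz continuous in the variables $u_0^\gamma,\ldots,u_n^\gamma$ for some $\gamma\in(0,1)$.

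Section \ref{sec.pre} records two elementary facts, and Section \ref{sec.proof} contains the proofs of Theorem \ref{thm.main} and Corollary \ref{cor.HJ}. These proofs do not depend on the rest of the paper. Two examples follow in Section \ref{sec.exam}. In Appendix \ref{sec.app}, we show that the entropy inequality can be omitted from Corollary \ref{cor.HJ}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{sec.pre}

Norms such as $|z|$ and $|\na u|$ are Euclidean and refer to the components $1,\ldots,n$. For $u\in\D$, $z\in\R^n$, and $z_0:=-\sum_{i=1}^n z_i$, the formula for $h''$ turns (A2) into
\begin{align}\label{2.coer}
  \sum_{i=0}^n\sum_{j=1}^n\frac{A_{ij}(u)}{u_i}z_iz_j
  = z^Th''(u)A(u)z \ge c_A|z|^2.
\end{align}
Let $u$ tend to a point of $\pa\D$, and suppose that $z_i=0$ for each component $i\in\{0,\ldots,n\}$ that vanishes at this point. The corresponding terms on the left are absent, and the others converge because $A$ is continuous. For a weak solution, we have $\na u_i=0$ a.e.\ on $\{u_i=0\}$. We may therefore take $z=\pa u/\pa x_k$ and sum over $k$ to obtain
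\begin{align}\label{2.P}
  P(u)\ge c_A|\na u|^2\quad\mbox{a.e.\ in }\Omega_T.
\end{align}

The second fact is a standard chain rule.

\begin{lemma}\label{lem.chain}
If $f,g\in W$ are bounded and $g$ has a positive lower bound, then for $0\le t\le T$,
\begin{align*}
  \int_\Omega f\log g\,dx\bigg|_0^t
  = \int_0^t\big(\langle\pa_t f,\log g\rangle
  + \langle\pa_t g,f/g\rangle\big)d\tau.
\end{align*}
\end{lemma}

\begin{proof}
Extend $f$ and $g$ by even reflection at the times $0$ and $T$, and mollify in time. The resulting functions $f_\eps$, $g_\eps$ obey the same pointwise bounds and are smooth in time, so they satisfy the identity. They converge to $f$, $g$ in $W$ and thus in $C^0([0,T];L^2(\Omega))$. The functions $\log g_\eps$ and $f_\eps/g_\eps$ are bounded in $L^2(0,T;H^1(\Omega))$, so they converge weakly in this space to $\log g$ and $f/g$. Since the time derivatives converge strongly, all terms pass to the limit.
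\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.main}}\label{sec.proof}

Set $w=u-v$ and $w_0=u_0-v_0=-\sum_{i=1}^n w_i$. The constant $C>0$ may change at each occurrence and depends only on the quantities listed in the theorem.

\subsection*{Step 1: Relative entropy inequality}
We have $H(u|v)=\int_\Omega(h(u)+1-\sum_{i=0}^n u_i\log v_i)dx$. We use \eqref{1.ei} for the first term. For the sum, we use Lemma \ref{lem.chain} with $f=u_i$, $g=v_i$, followed by \eqref{1.weak} for $u$ and $v$. This gives, for a.e.\ $t$,
\begin{align}
  & H(u(t)|v(t)) - H(u(0)|v(0)) \le -\int_0^t\int_\Omega Q\,dxd\tau,
  \quad\mbox{where} \label{3.rei} \\
  & Q := P(u) - \sum_{i=0}^n\bigg(F_i(u)\cdot\na\log v_i
  + F_i(v)\cdot\na\frac{u_i}{v_i}\bigg). \label{3.Q}
\end{align}

\subsection*{Step 2: Pointwise estimate}
We claim that $Q\ge -C|w|^2$ at a.e.\ point of $\Omega_T$.

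\smallskip
{\em Case 1: $u_i<q/2$ for some $i\in\{0,\ldots,n\}$.} Then $\sqrt n\,|w|\ge|w_i|\ge q/2$. Since $A$, $\na v$, and $1/v_0,\ldots,1/v_n$ are bounded, the sum in \eqref{3.Q} is at most $C(|\na u|+1)$. Hence, by \eqref{2.P},
\begin{align*}
  Q\ge c_A|\na u|^2 - C(|\na u|+1)\ge -C\ge -C|w|^2.
\end{align*}

{\em Case 2: $u_i\ge q/2$ for all $i\in\{0,\ldots,n\}$.} The identities
\begin{align*}
  v_i\na\frac{u_i}{v_i} = \na u_i-u_i\na\log v_i = \na w_i-w_i\na\log v_i
\end{align*}
show that \eqref{3.Q} factorizes as in \eqref{1.Q}:
\begin{align*}
  Q = \sum_{i=0}^n\big(\na w_i-w_i\na\log v_i\big)\cdot
  \bigg(\frac{F_i(u)}{u_i}-\frac{F_i(v)}{v_i}\bigg).
\end{align*}
The first factor differs from $\na w_i$ by at most $C|w|$. The second factor equals
\begin{align*}
  \sum_{j=1}^n\frac{A_{ij}(u)}{u_i}\na w_j
  + \sum_{j=1}^n\bigg(\frac{A_{ij}(u)}{u_i}-\frac{A_{ij}(v)}{v_i}\bigg)\na v_j.
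\end{align*}
Both $u$ and $v$ lie in the compact set $\{y\in\D:y_0,\ldots,y_n\ge q/2\}$, on which $A_{ij}(y)/y_i$ is bounded and Lipschitz continuous by (A3). So the two sums are bounded by $C|\na w|$ and $C|w|$, respectively. We multiply out, apply \eqref{2.coer} with $z=\pa w/\pa x_k$, and use Young's inequality:
\begin{align*}
  Q &\ge \sum_{i=0}^n\sum_{j=1}^n\frac{A_{ij}(u)}{u_i}\na w_i\cdot\na w_j
  - C|w||\na w| - C|w|^2 \\
  &\ge c_A|\na w|^2 - C|w||\na w| - C|w|^2 \ge -C|w|^2.
\end{align*}

\subsection*{Step 3: Conclusion}
The integrand of $H(u|v)$ equals $h(u)-h(v)-h'(v)\cdot w$, which is at least $|w|^2/2$ because $z^Th''z\ge|z|^2$ on $\D$. Thus \eqref{3.rei} and Step 2 yield
\begin{align*}
  H(u(t)|v(t))\le H(u(0)|v(0)) + C\int_0^t H(u|v)d\tau.
\end{align*}
This holds for every $t\in[0,T]$, since $u,v\in C^0([0,T];L^2(\Omega))$ makes both sides continuous in $t$. Gronwall's lemma completes the proof of Theorem \ref{thm.main}. \qed

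\begin{proof}[Proof of Corollary \ref{cor.HJ}]
We only have to translate the hypotheses. As $u_i^{2s-2}\ge 1$, (H3) implies (A2). The relation $A=Bh''$ reads
\begin{align}\label{3.AB}
  A_{ij}(u) = \frac{\bar B_{ij}(u)}{u_j}-\frac{\bar B_{i0}(u)}{u_0}
  \quad\mbox{for }u\in\D,\ i=0,\ldots,n,\ j=1,\ldots,n.
\end{align}
Each of (H5) and (H5)' makes $\bar B$ locally Lipschitz continuous in $\D$, so (A3) follows. By \eqref{3.AB}, the left-hand side of \eqref{2.coer} equals $\sum_{i,j=0}^n\bar B_{ij}(u)z_iz_j/(u_iu_j)$. The matrix $\bar B$ is continuous on $\overline\D$, since $h''(u)^{-1}$ has the entries $u_j(\delta_{ij}-u_i)$. Passing to boundary points as in the proof of \eqref{2.P}, we find that $\bar P(u)=P(u)$ a.e. Hence Theorem \ref{thm.main} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Examples}\label{sec.exam}

All diffusion matrices in \cite[Sec.~4]{HeJu25} are smooth in $\D$. For them, only (A2) has to be checked, and this condition is already part of the existence theory. We discuss one degenerate and one singular model.

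\subsection{Modified Busenberg--Travis model}\label{sec.deg}

Let $(p_{ij})$ be a positive definite matrix and, as in \cite[Sec.~4.4]{HeJu25},
\begin{align*}
  A_{ij}(u)=u_i\bigg(p_{ij}-\sum_{k=1}^n u_kp_{kj}\bigg), \quad i,j=1,\ldots,n.
\end{align*}
Then $A$ is a polynomial and $h''(u)A(u)=(p_{ij})$, so (A2) and (A3) hold. The $i$th row of $A$ vanishes where $u_i=0$. The nondegeneracy assumption of \cite{GHJ26} therefore fails for this model.

\subsection{Ion-channel model}

Let $F_i(u)=d_i(\na u_i-u_i\na\log u_0)$ with $d_i>0$ for $i=1,\ldots,n$. Here $A$ is unbounded near $u_0=0$, and weak--strong uniqueness is obtained in \cite{JuMa24} and \cite[Sec.~5.2]{HeJu25} by a separate argument. The proof in Section \ref{sec.proof} needs only one change.

Consider a weak solution with $u_0>0$ a.e.\ and $F_i(u)\in L^2(\Omega_T)$ that fulfills \eqref{1.ei}. Expanding the squares shows that
\begin{align*}
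  z^Th''(u)A(u)z = \sum_{i=1}^n d_iu_i\bigg(\frac{z_i}{u_i}-\frac{z_0}{u_0}\bigg)^2
  \ge \Big(\min_i d_i\Big)\bigg(\sum_{i=1}^n\frac{z_i^2}{u_i}
  +\frac{2z_0^2}{u_0}\bigg).
\end{align*}
Since $A$ is smooth where $u_0>0$, conditions (A3), \eqref{2.coer}, and \eqref{2.P} hold. The boundedness of $A$ was needed only to estimate $F_i(u)$ in Case 1. It can be replaced by
\begin{align*}
  P(u)=\sum_{\substack{1\le i\le n\\ u_i>0}}\frac{|F_i(u)|^2}{d_iu_i}
  \ge \frac{1}{\max_i d_i}\sum_{i=1}^n|F_i(u)|^2,
\end{align*}
which together with \eqref{2.P} gives $Q\ge P(u)-C(\sqrt{P(u)}+1)\ge -C$. The conclusion of Theorem \ref{thm.main} follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{appendix}
\section{Entropy equality}\label{sec.app}

In \cite[Appendix A]{HeJu25}, the entropy inequality is derived for the solutions produced by an approximation scheme. We show that it holds for all weak solutions if (H5) is assumed. For the Maxwell--Stefan system, this is due to Berselli, Georgiadis, and Tzavaras \cite{BGT24}, who also use a shifted logarithm.

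\begin{lemma}[Entropy equality]
Under (A1), (A2), and (H5), every weak solution fulfills \eqref{1.ei} with equality for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
We first bound each summand of $P(u)$ from below. Let $M_{ij}(u)=\bar B_{ij}(u)/u_i$. The formula for $h''(u)^{-1}$ gives
\begin{align*}
  \bar B_{ij}(u)=u_j\sum_{k=1}^n A_{ik}(u)(\delta_{kj}-u_k), \quad i,j=0,\ldots,n,
\end{align*}
so $M_{ij}$ vanishes at points with $u_j=0<u_i$. If $j\ne i$, we reach such a point from any $u\in\D$ by transferring the volume $u_j$ to the component $i$. Hence (H5) implies that $|M_{ij}(u)|\le Cu_j$ for $j\neq i$. With $b_i:=M_{ii}(u)/u_i$, we infer from \eqref{3.AB} that
\begin{align}\label{a.split}
  \sum_{j=1}^n\frac{A_{ij}(u)}{u_i}z_iz_j
  = \sum_{j=0}^n\frac{M_{ij}(u)}{u_j}z_iz_j = b_iz_i^2+R_i,
  \quad |R_i|\le C|z|^2,
\end{align}
for $i=0,\ldots,n$. Choose $k\in\{0,\ldots,n\}$ with $u_k\ge 1/(n+1)$, so that $|b_k|\le C$. For $i\ne k$, inequality \eqref{2.coer} with $z_i=1$, $z_k=-1$, and all other entries of $(z_0,\ldots,z_n)$ equal to zero gives $b_i+b_k\ge -C$. Thus $b_i\ge -C$ for all $i$, and the left-hand side of \eqref{a.split} is at least $-C|z|^2$. By continuity, this remains true at all points of $\overline\D$ with $u_i>0$.

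Now let $u$ be a weak solution. Define $P_i=\na u_i\cdot F_i(u)/u_i$ where $u_i>0$, and $P_i=0$ elsewhere. We have shown that $P_i\ge -C|\na u|^2$, and this lower bound is integrable. Lemma \ref{lem.chain} with $f=g=u_i+\eps$ and \eqref{1.weak} yield
\begin{align*}
  \int_\Omega(u_i+\eps)\log(u_i+\eps)dx\bigg|_0^t
  = -\int_0^t\int_\Omega\frac{u_i}{u_i+\eps}P_i\,dxd\tau.
\end{align*}
We let $\eps\to 0$, using monotone convergence for the positive part of $P_i$ and dominated convergence for the other terms. Summation over $i=0,\ldots,n$ gives the claim.
\end{proof}
\end{appendix}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
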